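# Total convergence or general divergence by Jensen's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Pérez-Marco proved that a polynomial family of holomorphic germs with fixed non-resonant linear part is linearizable either for every parameter or only on a set of zero Γ-capacity. We give a short direct proof, which uses no Bernstein–Walsh inequality and no Green function. Jensen's formula bounds each coefficient of the formal linearization in terms of its logarithmic mean on a torus, and both alternatives follow from that bound. The proof treats all parameters at once, shows that the exceptional set is pluripolar, and gives the optimal exponent in the estimate of the radius of convergence.*

## 1) Introduction.

This note concerns formal conjugacies whose coefficients are polynomials in a parameter $t\in\mathbf C^m$. For a coefficient $P(t)$ of order $k$, take the mean of $\frac1k\log|P|$ on the unit torus. These means decide the question of convergence:

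**If the means are bounded above, the series converges for every parameter. If they are not, a weighted sum of the logarithms of the coefficients is a plurisubharmonic function with a pole at every parameter of convergence.**

Polynomial dependence on a parameter entered Small Divisors with Ilyashenko [Il]. Pérez-Marco [PM1] combined it with potential theory and obtained the dichotomy that we reprove. His argument restricts the family to complex lines and exhausts the set of convergence by sets on which the bounds are uniform. It then selects one of positive capacity and spreads the bounds by the Bernstein–Walsh inequality and the asymptotics of the Green function. Sibony observed that the inequality in several variables makes the exceptional set pluripolar (see [PM2]). The same inequality underlies recent treatments such as [CSW, §4.2] and [Ch, §3.1].

There is a parallel theory of convergence sets of divergent series, due to Lelong [Le], Levenberg and Molzon [LM], Ribón [Ri] and others. Here too the proof in [MN, §4] goes through an exhaustion and a Bernstein inequality on compact sets of positive capacity. The proofs of Lelong and of Cho and Kim use instead the theorems of Cartan and of Bedford and Taylor on negligible sets (see [Cho, §3]).

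All these arguments start from an unknown non-pluripolar set, so they need a theorem valid for every such set. We start from the coefficients, and need an estimate on one fixed set only, the torus, where it comes from factoring a polynomial. The exhaustion, the theorem on countable unions of polar sets, the Green or extremal function and the reduction to lines all become unnecessary.

The two tools are classical. The estimate is Mahler's [Mah], and we include its proof. Normalizing polynomials by a logarithmic mean is also the starting point of Alexander's projective capacity [Al]. The weighted sum is the usual way of producing poles. It occurs in the proof of Siciak's theorem that the extremal function of a non-pluripolar set is locally bounded ([Si], [Kl, §5.2]), which is the closest argument that we know. There the terms are normalized by their suprema, and Hartogs' lemma is needed to see that the sum is not identically $-\infty$. Our contribution is to sum the logarithms of the coefficients themselves, normalized to have mean zero. The sum then has mean zero too, and no further argument is needed.

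### Linearization.

We write $|i|$ for the length of a multi-index and $\|t\|=|t_1|+\dots+|t_m|$. The radius of convergence of a series in $z\in\mathbf C^n$ is that of the largest polydisc $\max_j|z_j|<R$ on which it converges absolutely. Other norms only change the constant $C_0$ below. A matrix with eigenvalues $\lambda_1,\dots,\lambda_n$ is *non-resonant* if $\lambda_j\ne\lambda^\alpha$ for all $j$ and all $\alpha\in\mathbf N^n$ with $|\alpha|\ge2$.

**Theorem 1 (Pérez-Marco).** *Let $A\in GL_n(\mathbf C)$ be non-resonant, let $d\ge0$, and let*
$$
f_t(z)=Az+\sum_{i\in\mathbf N^m,\ |i|\le d}t^if_i(z),\qquad t\in\mathbf C^m,
$$
*where the $f_i(z)=O(z^2)$ are holomorphic germs $(\mathbf C^n,0)\to(\mathbf C^n,0)$. For each $t$, a unique formal map $h_t(z)=z+O(z^2)$ satisfies $h_t\circ f_t=A\circ h_t$. Exactly one of the following holds.*

*1) Every $f_t$ is holomorphically linearizable, and there is $C_0>0$ such that the radius of convergence of $h_t$ satisfies*
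$$
R(t)\ge\frac{C_0}{(1+\|t\|)^d}\qquad\text{for all }t\in\mathbf C^m .
$$

*2) The set $E$ of parameters for which $f_t$ is holomorphically linearizable is pluripolar. In particular its Γ-capacity is $0$.*

**Remarks:**

1) The arXiv version of [PM1] states the bound $R(t)\ge C_0/(1+\|t\|)$. Theorem 1 gives this for $d\le1$. For $d\ge2$ that bound is false in general, and the exponent $d$, which is what the argument of [PM1] yields, is optimal. Indeed, $f_t(z)=2z+t^dz^2$ satisfies $1+t^df_t(z)=(1+t^dz)^2$. Hence, for $t\neq0$,
$$
h_t(z)=t^{-d}\log(1+t^dz),\qquad R(t)=|t|^{-d}.
$$

2) The proof uses only one property of the family: a monomial of $f_t$ of degree $p$ in $z$ has degree at most $d(p-1)$ in $t$. So $d$ may be replaced by any real $\delta\ge0$ such that $|i|\le\delta(\operatorname{val}f_i-1)$ for all non-zero $f_i$, and the sum over $i$ may then be infinite. With $\delta=2/\varepsilon_0$ this covers the families with $\operatorname{val}f_i\ge\varepsilon_0|i|$ of [PM1, remark 4].

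3) The restriction of the family to a complex line is a family of the same type. Thus a line not contained in $E$ meets $E$ in a polar set.

### Other formal series.

The dynamics serves only to bound the degrees of the coefficients. The same proof therefore gives the general form of the dichotomy (compare [PM2], [Ri], [MN]).

**Theorem 2.** *Let $a,b\ge0$, and let $F_t(z)=\sum_{\alpha\in\mathbf N^n}F_\alpha(t)z^\alpha$, where $F_\alpha:\mathbf C^m\to\mathbf C^p$ is polynomial of degree at most $a|\alpha|+b$. Either there is $C_0>0$ such that every $F_t$ has radius of convergence at least $C_0(1+\|t\|)^{-a}$, or $F_t$ diverges outside a pluripolar set of parameters.*

Theorems 2 and 3 of [PM1], on resonant linear parts and invariant manifolds, assume such a bound on the degrees and follow at once. Theorems 4 to 6 there reduce to this statement by the formal computations indicated in that paper, which we do not repeat.

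## 2) Proof of theorem 1.

### a) Mahler's lemma.

Let $\langle v\rangle$ denote the mean of $v$ on the torus $|t_1|=\dots=|t_m|=1$, for the Haar probability measure. All the functions that we average are bounded above on the torus. Their means therefore exist in $[-\infty,+\infty)$ and can be computed one variable at a time. For $m=1$, Jensen's formula reads
$$
\langle\log|t-a|\rangle=\log\max(1,|a|).
$$
Put
$$
\ell(t)=m\log2+\log(1+\|t\|).
$$

**Lemma 1 (Mahler).** *Let $P\neq0$ be a polynomial on $\mathbf C^m$ of degree at most $D$, where $D\ge0$ is real. Then $\langle\log|P|\rangle$ is finite, and*
$$
\log|P(t)|\le\langle\log|P|\rangle+D\,\ell(t)\qquad\text{for all }t\in\mathbf C^m .
$$

**Proof.** Since $\sum_{|i|\le D}|t^i|\le(1+\|t\|)^D$, it is enough to show that each non-zero coefficient $c$ of $P$ satisfies
$$
\log|c|\le\langle\log|P|\rangle+mD\log2. \tag{1}
$$
For $m=1$, write $P(t)=b\prod_r(t-a_r)$. Expanding the product gives
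$$
|c|\le|b|\prod_r(1+|a_r|)\le2^D|b|\prod_r\max(1,|a_r|)=2^De^{\langle\log|P|\rangle}.
$$
For $m>1$, write $P(t)=\sum_sQ_s(t')\,t_m^s$ with $t'\in\mathbf C^{m-1}$. Then $c$ is a coefficient of some $Q_s$. The case of one variable gives
$$
\log|Q_s(t')|\le\frac1{2\pi}\int_0^{2\pi}\log|P(t',e^{i\theta})|\,d\theta+D\log2 ,
$$
trivially so when $Q_s(t')=0$. Average over $t'$ and apply (1) to $Q_s$, by induction on $m$. ◇

### b) Pluripolar sets and Γ-capacity.

A function with values in $[-\infty,+\infty)$ is *plurisubharmonic* (psh) if it is upper semicontinuous and satisfies the sub-mean inequality on every complex line. We allow the constant $-\infty$. This class contains $\log|P|$ for every polynomial $P$, and is stable under positive linear combinations and decreasing limits. A set $E\subset\mathbf C^m$ is *pluripolar* if some psh function $u\not\equiv-\infty$ on $\mathbf C^m$ equals $-\infty$ on $E$.

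The rest of this subsection only translates "pluripolar" into the language of [PM1]. For $E\subset\mathbf C^m$ with $m\ge2$, let $\Gamma(E)$ be the set of $t'\in\mathbf C^{m-1}$ such that $\{w:(t',w)\in E\}$ has positive logarithmic capacity. The Γ-capacity of $E$ is the supremum, over unitary maps $U$, of the capacity of the plane set obtained by applying $\Gamma$ to $U(E)$ successively $m-1$ times [Ro, §2.2]. We use the standard fact that a subharmonic function on $\mathbf C$ which equals $-\infty$ on a set of positive capacity is identically $-\infty$ [Ra, Theorem 3.5.1].

**Lemma 2.** *A pluripolar set has Γ-capacity $0$.*

**Proof.** For $m=1$ this is the fact just quoted. Unitary maps preserve pluripolar sets, so it remains to see that $\Gamma$ does. Let $u$ be psh, with $u=-\infty$ on $E$ and $u(a',a_m)>-\infty$. If $t'\in\Gamma(E)$, then $u(t',\cdot)\equiv-\infty$. Thus the psh function $u(\cdot,a_m)$ equals $-\infty$ on $\Gamma(E)$ and is finite at $a'$. ◇

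### c) Proof of theorem 1.

We begin with the usual formal computation.

**Lemma 3.** *The formal map $h_t$ exists and is unique. Its homogeneous part $H_k$ of degree $k$ in $z$ is polynomial in $t$, of degree at most $d(k-1)$. The germ $f_t$ is holomorphically linearizable if and only if $h_t$ converges.*

**Proof.** We have $H_1(z)=z$. In degree $k\ge2$ the conjugacy equation is
$$
AH_k-H_k\circ A=\sum_{1\le l<k}[H_l\circ f_t]_k, \tag{2}
$$
where $[\,\cdot\,]_k$ is the part of degree $k$ in $z$. On homogeneous maps of degree $k$, the operators $H\mapsto AH$ and $H\mapsto H\circ A$ commute. Triangularizing $A$ shows that their eigenvalues are, respectively, the $\lambda_j$ and the $\lambda^\alpha$ with $|\alpha|=k$. By non-resonance their difference is invertible. So (2) determines $H_k$, through a linear operator independent of $t$.

A monomial of $f_t$ of degree $p$ in $z$ has degree at most $d(p-1)$ in $t$. A product of $l$ such monomials, of total degree $k$ in $z$, thus has degree at most $d(k-l)$ in $t$. By induction the right side of (2), and with it $H_k$, has degree at most $d(l-1)+d(k-l)=d(k-1)$ in $t$.

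A convergent $h_t$ is a holomorphic linearization. Conversely, if a germ of biholomorphism $g$ fixing $0$ makes $g\circ f_t\circ g^{-1}$ linear, then $(D_0g)^{-1}g=h_t$ by uniqueness, so $h_t$ converges. ◇

**Proof of theorem 1.** List as $(P_\nu)$ the coefficients of the components of $h_t$, omitting those that vanish identically in $t$. Let $k_\nu\ge1$ be the degree of the monomial in $z$ to which $P_\nu$ belongs, and put
$$
u_\nu=\frac1{k_\nu}\log|P_\nu|,\qquad\mu_\nu=\langle u_\nu\rangle .
$$
By lemmas 1 and 3, each $\mu_\nu$ is finite and
$$
u_\nu(t)-\mu_\nu\le d\,\ell(t)\qquad\text{for all }t\in\mathbf C^m. \tag{3}
$$

*Suppose that $\mu=\sup_\nu\mu_\nu$ is finite.* Then (3) gives
$$
|P_\nu(t)|\le\bigl(e^\mu\,2^{md}(1+\|t\|)^d\bigr)^{k_\nu}.
$$
This is case 1, with $C_0=2^{-md}e^{-\mu}$.

*Suppose that $\sup_\nu\mu_\nu=+\infty$.* For each $j\ge1$ choose $\nu_j$ with $\mu_{\nu_j}\ge2^j$, and set
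$$
u=\sum_{j\ge1}2^{-j}\,(u_{\nu_j}-\mu_{\nu_j}).
$$
Take any ball containing the torus, and let $K$ bound $d\,\ell$ on it. By (3),
$$
u-K=\sum_{j\ge1}2^{-j}\,(u_{\nu_j}-\mu_{\nu_j}-K)
$$
is a series of non-positive psh functions on that ball. Hence $u$ is well defined and psh on $\mathbf C^m$. Monotone convergence gives $\langle u\rangle=0$, so $u\not\equiv-\infty$.

If $t\in E$, then $h_t$ converges, and Cauchy's inequalities give a constant $C$ with $u_\nu(t)\le C$ for all $\nu$. Therefore
$$
u(t)\le\sum_{j\ge1}(2^{-j}C-1)=-\infty .
$$
So $E$ is pluripolar, and it has Γ-capacity $0$ by lemma 2. This is case 2.

The two cases exclude each other because $\mathbf C^m$ is not pluripolar. ◇

## 3) Proof of theorem 2.

Discard the term $F_0(t)$, which does not affect convergence. We may assume that the remaining series is not zero. Define $P_\nu$, $k_\nu$, $u_\nu$ and $\mu_\nu$ from its coefficients as above. Lemma 1 gives
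$$
u_\nu-\mu_\nu\le(a+b/k_\nu)\,\ell\le(a+b)\,\ell .
$$
If $\mu=\sup_\nu\mu_\nu$ is finite, the first inequality yields
$$
|P_\nu(t)|\le e^{b\ell(t)}\bigl(e^{\mu+a\ell(t)}\bigr)^{k_\nu},
$$
so the radius of convergence is at least $2^{-ma}e^{-\mu}(1+\|t\|)^{-a}$. Otherwise (3) holds with $a+b$ in place of $d$. The function $u$ constructed above is then psh, has mean zero, and equals $-\infty$ wherever $F_t$ converges. ◇
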